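\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short proof of the game characterization of Baire class 1 functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiss associated a game with every function $f$ between Polish spaces, and proved that Player II has a winning strategy if $f$ is of Baire class 1, while Player I has one otherwise. We give a short proof in which both strategies come directly from the definition of Baire class 1. It uses no ordinals, gauges or continuous approximations, and neither Baire's theorem on points of continuity nor the category theorem. Our strategy for Player II also gives a quick proof of a known result on first return recoverable functions.
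\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ and $Y$ are nonempty \emph{Polish spaces}, that is, they are separable and carry compatible complete metrics, which we denote by $d_X$ and $d_Y$. We say that $f : X \to Y$ is of \emph{Baire class 1} if $f^{-1}(V)$ is a countable union of closed sets whenever $V \subseteq Y$ is open. Open and closed balls are written $B(x,r)$ and $\overline{B}(x,r)$.

The description of classes of functions by games goes back to Wadge \cite{Wadge}, who treated the Lipschitz and the continuous self-maps of $\N^\N$. For Baire class 1 self-maps of $\N^\N$ this role is played by the eraser game of Duparc \cite{Duparc}, which Carroy \cite{Carroy} showed to be determined for every function. Related games for real-valued functions are studied in \cite{Limsup, TwoGames}.

Kiss \cite{Kiss} extended the results of Duparc and Carroy to all Polish spaces by means of the following game $G_f$, defined for any $f : X \to Y$. The players move alternately,
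\begin{equation*}
\begin{array}{lccccccc}
\text{I}  & x_0 &     & x_1 &     & x_2 &     & \dots \\
\text{II} &     & y_0 &     & y_1 &     & y_2 & \dots
\end{array}
\end{equation*}
choosing points $x_n \in X$ and $y_n \in Y$, and Player I must ensure that
\begin{equation}
\label{e:rule}
d_X(x_n, x_{n+1}) \le 2^{-n} \quad \text{for all } n \in \N.
\end{equation}
Thus $(x_n)$ has a limit $x \in X$. The run is won by Player II if $y_n \to f(x)$, and by Player I otherwise. Our purpose is to give a simple proof of the main result of \cite{Kiss}.

\begin{theorem}[Kiss]
\label{t:main}
Let $f : X \to Y$ be any function. Player II has a winning strategy in $G_f$ when $f$ is of Baire class 1, and Player I has one when it is not. Consequently, $G_f$ is always determined.
\end{theorem}

The original strategy for Player II rests on a transfinite derivative defined by oscillations. Balcerzak, Natkaniec and Szuca \cite[Section 2]{BNS} found a much shorter argument, which starts from the $\varepsilon$-$\delta$ characterization of Baire class 1 due to Lee, Tang and Zhao \cite{LTZ} and first makes the resulting gauges monotone in $\varepsilon$. Notaro \cite[Section 2]{Notaro}, working with a variant of $G_f$, embeds $Y$ in $\R^\N$ and applies the Lebesgue--Hausdorff--Banach theorem to approximate $f$ by continuous functions. For Player I, all three papers rely on Baire's characterization of Baire class 1 by points of continuity, followed by an application of the category theorem.

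The proof below needs none of these results. Player II lists the closed sets provided by the definition, and plays the value of $f$ at a nearby point whose pattern of membership in these sets is lexicographically largest. Player I plays inside a closed set that is obtained from $X$ by deleting one open set. The only general fact we use is that a union of open subsets of $X$ is the union of countably many of them.

As in \cite{Kiss}, we end with an application to a notion of Darji and Evans \cite{DE}. Fix a dense sequence in $X$, called a \emph{trajectory}. The \emph{first return route} $(s_k)$ to a point $s \in X$ starts at the first term of the trajectory. If $s_k = s$ then $s_{k+1} = s$, and otherwise $s_{k+1}$ is the earliest term of the trajectory in $B(s, d_X(s,s_k))$. We call $f$ \emph{first return recoverable} if, for some trajectory, $f(s_k) \to f(s)$ holds for all $s \in X$. In Section \ref{s:first return} we deduce from our strategy that Baire class 1 functions on a zero-dimensional Polish space are recoverable with respect to a suitable complete metric.

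\section{Proof of Theorem \ref{t:main}}

We first record where the ingredients come from. Lecomte \cite[proof of Theorem 4]{Lecomte}, who refers in turn to Freiling and Vallin, used the lexicographic order on membership in a sequence of closed sets to arrange a dense sequence from which $f$ can be recovered. Our observation is that maximizing in this order over a ball is already a winning strategy. The covers by closed sets with small images are classical (see \cite[Proposition 1.1]{CM} for a recent treatment), and so is the exhaustion argument that we apply to them. Carrying it out for one fixed $\varepsilon$ is what makes the category theorem unnecessary. The idea that Player I should wait until Player II comes close and then jump is from \cite{Carroy, Kiss}; we use it essentially in the form given in \cite[Section 3]{BNS}.

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Suppose that $f$ is of Baire class 1.} Take a countable base of $Y$, write the preimage of each basic set as a countable union of closed sets, and list all these closed sets as $F_0, F_1, \dots$. For $p \in X$ let
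$$w_n(p) = \big(\chi_{F_0}(p), \dots, \chi_{F_n}(p)\big) \in \{0,1\}^{n+1},$$
where $\chi_F$ is the characteristic function of $F$. Order the finite set $\{0,1\}^{n+1}$ lexicographically. In reply to $x_n$, Player II chooses a point $p_n$ at which $w_n$ attains its maximum on $B_n = \overline{B}(x_n, 2^{1-n})$, and plays $y_n = f(p_n)$.

Let $x = \lim x_n$. By \eqref{e:rule}, $x \in B_n$ for all $n$, and hence $p_n \to x$. Given an open set $V \ni f(x)$, choose $k$ with $x \in F_k \subseteq f^{-1}(V)$. As the sets $F_i$ are closed and $p_n \to x$, for all sufficiently large $n \ge k$ we have
$$\chi_{F_i}(p_n) \le \chi_{F_i}(x) \quad \text{for } i = 0, \dots, k.$$
If any of these inequalities were strict, we would get $w_n(p_n) < w_n(x)$, which is impossible because $x \in B_n$. So $p_n \in F_k$, and therefore $y_n \in V$, for all large $n$. Thus $y_n \to f(x)$, and Player II wins.

\medskip

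\emph{Suppose that $f$ is not of Baire class 1.} Call a subset of $X$ \emph{$\delta$-small} if it can be covered by countably many closed sets $F$ with $\diam f(F) \le \delta$. If $X$ had such a cover for each $\delta = 1, 1/2, 1/3, \dots$, then for every open $V \subseteq Y$ the set $f^{-1}(V)$ would be the union of those members of these covers that it contains, and $f$ would be of Baire class 1. So we can fix $\varepsilon > 0$ such that $X$ is not $4\varepsilon$-small.

Let $W$ be the union of all open $4\varepsilon$-small sets. It is the union of countably many of them, so it is $4\varepsilon$-small, and the closed set $C = X \setminus W$ is nonempty. Moreover,
\begin{equation}
\label{e:escape}
\forall z \in C \;\; \forall r > 0 \;\; \forall y \in Y \;\; \exists z' \in C \cap \overline{B}(z,r) \quad d_Y(f(z'), y) > 2\varepsilon.
\end{equation}
Indeed, if this failed for $z, r, y$, the closed set $F = C \cap \overline{B}(z,r)$ would satisfy $\diam f(F) \le 4\varepsilon$. Then $B(z,r) \subseteq W \cup F$ would be $4\varepsilon$-small, giving $z \in W$.

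Player I starts with any $x_0 \in C$. If $d_Y(f(x_n), y_n) \ge \varepsilon$, he plays $x_{n+1} = x_n$. Otherwise he \emph{jumps} at step $n$: using \eqref{e:escape}, he plays $x_{n+1} \in C \cap \overline{B}(x_n, 2^{-n})$ with $d_Y(f(x_{n+1}), y_n) > 2\varepsilon$.

If he jumps only finitely often, then for all large $n$ the point $x_n$ equals the limit $x$ and $d_Y(f(x), y_n) \ge \varepsilon$. If he jumps infinitely often, then for any two consecutive jumps, at steps $m < n$, we have $x_n = x_{m+1}$ and so
$$d_Y(y_m, y_n) \ge d_Y(f(x_{m+1}), y_m) - d_Y(f(x_n), y_n) > \varepsilon,$$
which shows that $(y_n)$ diverges. In both cases Player I wins.
\end{proof}

\begin{remark}
\label{r:sets}
The first half of the proof uses only that each $B_n$ contains $x$ and that every neighborhood of $x$ contains all but finitely many $B_n$. For any such sets, $f(p_n) \to f(x)$ whenever $p_n$ maximizes $w_n$ on $B_n$. Completeness plays no part in this, so the same strategy wins for Player II in the game of \cite{Notaro}, for Baire class 1 functions between arbitrary separable metrizable spaces.
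\end{remark}

\section{First return recoverable functions}
\label{s:first return}

The next theorem follows from \cite[Theorem 8]{Lecomte}, and Kiss \cite[Section 3]{Kiss} derived it from his strategy. We follow his plan. It becomes shorter here because every move of our Player II is the value of $f$ at a point of the current ball, so no further points have to be supplied.

\begin{theorem}
\label{t:first return}
Every zero-dimensional Polish space $X$ has a compatible complete metric with respect to which all Baire class 1 functions from $X$ to Polish spaces are first return recoverable.
\end{theorem}

\begin{proof}
A zero-dimensional Polish space is homeomorphic to a closed subset of $\N^\N$ \cite[Theorem 7.8]{Kechris}, so assume that $X$ is such a subset. For $x \ne x'$ put $d_X(x,x') = 2^{-n}$, where $n$ is least with $x(n) \neq x'(n)$. For a finite sequence $t$, let $[t]$ be the set of points of $X$ extending $t$, and let $T = \{t : [t] \neq \emptyset\}$. The open balls centered at $s \in X$ are the sets $[s|n]$, where $s|n$ is the initial segment of $s$ of length $n$.

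Given $f : X \to Y$ of Baire class 1, define $w_n$ as in the proof of Theorem \ref{t:main}. For $t \in T$ of length $n$, let $p_t$ maximize $w_n$ on $[t]$. By Remark \ref{r:sets},
\begin{equation}
\label{e:branch}
f(p_{s|n}) \to f(s) \quad \text{for every } s \in X.
\end{equation}
Enumerate $T$ so that each sequence comes after its proper initial segments, for instance by increasing value of the length plus the sum of the entries. The points $p_t$, listed in this order, form a trajectory.

Fix $s \in X$. If $p_t \in [s|n]$, then either $t$ is an initial segment of $s|n$, or $t$ properly extends $s|n$, in which case $p_{s|n} \in [s|n]$ is listed earlier. Hence the earliest term of the trajectory in any open ball centered at $s$ has the form $p_{s|m}$. If the route $(s_k)$ reaches $s$, it stays there, and $f(s_k) \to f(s)$. Otherwise $s_k = p_{s|m_k}$ for suitable numbers $m_k$. These are pairwise distinct, since $d_X(s,s_k)$ is strictly decreasing. So $m_k \to \infty$, and \eqref{e:branch} gives $f(s_k) \to f(s)$.
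\end{proof}

\end{document}
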